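# Counting the Pieces: A Short Proof for Self-Healing in Reconfigurable Networks

Claude

*Autonomous unpublished manuscript*

## Abstract

DASH, the self-healing algorithm of Saia and Trehan, keeps an $n$-node network connected while an adversary deletes its nodes. Their main theorem bounds the degree increase by $2\log n$, and also bounds latency and messages. We give a short proof. The degree bound follows from one inequality about antichains, proved by undoing a single deletion, and it improves to $2\log_3 n$. The message and amortized latency bounds follow from one exponential moment.

We also show that the printed constant in the message bound cannot hold with the probability claimed for it. We prove a corrected bound for DASH. We then show that a different labeling rule, which builds exactly the same networks, makes the printed bound hold with certainty.

## 1 Introduction

In December 2010, Skype was down for about a day after some of its supernodes crashed and the survivors were overwhelmed by the load they inherited [6]. A network that repairs itself must therefore reconnect without placing too much of the repair on any one node. Saia and Trehan [7] showed that a simple local rule, DASH, achieves this on every network. Here we give an analysis that is about as short as the rule.

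**Our Model:** We use the model of [7]. The network starts as a connected graph on $n\ge2$ nodes. In each round an adversary deletes one node, and the former neighbors of that node may add edges among themselves. The repair finishes before the next round. Nodes have neighbor-of-neighbor information, so the former neighbors know one another and can communicate in constant time. The adversary is adaptive: it knows the algorithm and always sees the topology, but it does not see the algorithm's random numbers.

As in [7], the *messages* we count are those that propagate component labels. Maintaining neighbor-of-neighbor information and agreeing on new edges are not charged. (No polylogarithmic bound could cover them, since an endpoint of a path can be given $n-2$ successive new neighbors.) We write $\log$ for $\log_2$.

**Our Results:** The main theorem of [7] makes the following claims, where "with high probability" means with probability at least $1-n^{-C}$ for any fixed $C$.

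- Degrees increase by at most $2\log n$.
- Reconnection has latency $O(1)$. With high probability, label propagation has amortized latency $O(\log n)$ over $\Theta(n)$ deletions.
- With high probability, a node of initial degree $d$ sends and receives at most $2(d+2\log n)\ln n$ messages.

We prove the following in Section 2.

**Theorem 1.** *For every $C>0$, DASH has these properties, however many nodes are deleted.*

- *(a) The network stays connected, and no degree increases by more than $2\log_3 n<2\log n$.*
- *(b) Reconnection has latency $O(1)$. With probability at least $1-n^{-C}$, label propagation has amortized latency $O(\log n)$ over $\Theta(n)$ deletions.*
- *(c) With probability at least $1-n^{-C}$, every node sends and receives at most $(C+2)(d+2\log n)\log n$ messages, where $d$ is its initial degree. For any given node, the bound $2(d+2\log n)\ln n$ holds with probability at least $1-n^{-0.38}$.*

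Parts (a) and (b) contain the first two claims. Part (c) is weaker than the third claim by a constant factor, because that claim is false as printed.

**Theorem 2.** *For infinitely many $n$, there are a tree on $n$ nodes, a node of initial degree $d$ in it, and a fixed deletion sequence such that, with probability greater than $n^{-3}$, DASH makes that node send more than $2(d+2\log n)\ln n$ messages.*

The fault lies only in the random labels, and it can be removed.

**Theorem 3.** *With the ranked labels of Section 3.2, DASH builds the same networks as before, and all three claims hold with probability 1, with their printed constants. This is so even if the adversary sees the entire state.*

**Related Work:** DASH builds on the line algorithm of Boman, Saia, Abdallah and Schamiloglu [1], and is presented again in Trehan's thesis [9]. The Forgiving Tree [4] and the Forgiving Graph [5] also control distances. They are different algorithms, whose repairs reach beyond the neighbors of the deleted node, so they do not imply Theorem 1.

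The only earlier proof we know is that of [7]. It passes weights from deleted nodes to survivors, and defines $\mathrm{rem}(v)$ as the weight of $v$'s tree minus that of its heaviest branch. It then proves four lemmas about this function. The main one splits into five cases, according to the position of $v$ in the repair and the order of its branch weights. We keep the underlying idea from [7]: a degree increase is paid for by disjoint branches whose nodes have suffered at least as much. Our Lemma 2 replaces all four lemmas, with no weight transfers, no heaviest branch, and one argument for every position in the repair.

For the labels, [7] appeals to the theory of records [3]. Our Lemma 5 is the standard exponential-moment bound for records, proved in a form that allows an adaptive adversary. The ranked labels are union by rank [8], which is similar to the fragment levels of Gallager, Humblet and Spira [2]. Our proofs use no outside results.

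**Table of Contents:** Section 2 describes DASH and proves Theorem 1. Section 3 proves Theorems 2 and 3. Section 4 lists open problems.

## 2 DASH: The Algorithm and Its Analysis

### 2.1 DASH: Healing by Degree

Let $G$ be the current network. Let $F$ be the graph on the surviving nodes formed by the *healing edges*, those placed by the algorithm. Let $\delta(v)$ be the current degree of $v$ in $G$ minus its initial degree.

> **Algorithm 1: DASH [7].** Each node draws a permanent ID uniformly from $[0,1]$, and takes it as its first *label*. When a node $x$ is deleted:
>
> 1. Let $S$ consist of the neighbors of $x$ in $F$, together with one representative for each label, other than that of $x$, held by a neighbor of $x$ in $G$. The representative is the neighbor of least ID with that label.
> 2. Connect $S$ by a complete binary tree $R$ of healing edges. Fill $R$ level by level, left to right, in nondecreasing order of $\delta$.
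> 3. Give the least label on $S$ to every node of the component of $F$ that now contains $S$.

The IDs are distinct with probability 1, and we use them to break ties in step 2. An edge of $R$ that is already in $G$ is simply marked as healing. In step 3, each node of $S$ whose label changes floods the new label through its own component of $F-x$ (the old healing graph with $x$ removed).

### 2.2 Bounds on Degree, Latency and Messages

We use the following definitions.

- A *rooting* of a forest is a choice of one root in each tree.
- An *antichain* of a rooted forest is a set of nodes none of which is an ancestor of another. Equivalently, their subtrees are disjoint.
- $K(v)$ is the number of times the label of $v$ changes, and $K=\max_v K(v)$.

**Lemma 1.** *After every round, $F$ is a forest, two nodes have the same label exactly when they lie in the same tree of $F$, and $G$ is connected.*

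*Proof.* This holds initially. If it holds before $x$ is deleted, then $S$ has exactly one node in each component of $F-x$ that contains a $G$-neighbor of $x$. So $R$ joins these components into a single tree. That tree contains all former neighbors of $x$, so $G$ stays connected. It takes the label of one of its parts, which no other tree holds. ∎

The next lemma is the whole of the degree analysis.

**Lemma 2.** *After every round, every antichain $A$ of every rooting of $F$ satisfies*
$$\sum_{u\in A}3^{\delta(u)/2}\le n .$$

*Proof.* We use induction on the number of rounds. Initially each term equals 1. Consider a round that deletes $x$, and write $F,\delta$ for the state before it and $F',\delta'$ for the state after it. Let $A$ be an antichain of a rooting of $F'$. We may assume $S\neq\emptyset$, since otherwise $x$ was the last node.

Undo the round: let $F^*$ be $F'$ with $R$ replaced by the star joining $x$ to $S$, keeping the same roots. Then $F^*$ is a forest containing $F$. Any antichain of $F^*$ is thus an antichain of $F$, once each tree of $F$ is rooted at its highest node.

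In $F^*$, one node $p\in S$ is the parent of $x$, and the other nodes of $S$ are its children. Passing to $F'$ rehangs these children, with their subtrees, below $p$ along $R$. Hence
$$\text{among surviving nodes, an ancestor in } F^* \text{ remains an ancestor in } F'. \tag{1}$$

We replace each $u\in A$ by a set $B(u)$. If $\delta'(u)\le\delta(u)$, let $B(u)=\{u\}$. Otherwise $u$, which lost its edge to $x$, has $j\in\{2,3\}$ neighbors in $R$, and $\delta'(u)\le\delta(u)+j-1$. Cut $R$ into $j+1$ parts: the node $u$ and the $j$ components of $R-u$. Each of these components contains a degree-one node of $R$. Since $|S|\ge3$, such nodes are the childless nodes of the complete binary tree, which are filled last. So every part contains a node $w$ with $\delta(w)\ge\delta(u)$. Let $B(u)$ consist of one such node from each of the $j$ parts that avoid $p$.

Since $j\ge3^{(j-1)/2}$ for $j=2,3$, in either case
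$$\sum_{w\in B(u)}3^{\delta(w)/2}\ \ge\ 3^{\delta'(u)/2}. \tag{2}$$

Each $B(u)$ is an antichain of $F^*$, being a single node or a set of children of $x$. It also lies in the subtree of $u$ in $F'$, and these subtrees are disjoint for distinct $u\in A$. So the sets $B(u)$ are disjoint, and by (1) their union is an antichain of $F^*$. Sum (2) over $A$ and apply the induction hypothesis to this union. ∎

**Lemma 3.** *At all times, every node $v$ has $\delta(v)\le2\log_3 n$.*

*Proof.* Take $A=\{v\}$ in Lemma 2. ∎

**Lemma 4.** *Reconnection has latency $O(1)$.*

*Proof.* In one exchange, the former neighbors of $x$ tell each other their IDs, labels and $\delta$ values, and whether their edge to $x$ was a healing edge. The label of $x$ matters only if $x$ had a healing neighbor, and then it equals that neighbor's label. So each of them can compute $S$, $R$ and the new label, and open its at most three edges. ∎

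**Lemma 5.** *Every node $v$ satisfies $\mathbb E\,[2^{K(v)}]\le n$.*

*Proof.* Partition the original nodes into *pools*, which start as singletons. Each tree of $F$ owns a pool, and in each round the pools of the trees that meet $S$ merge. By induction, the nodes of a tree lie in its pool, and its label is the least ID in that pool.

Fix the adversary's coins. Condition on the run so far and on the relative order of the IDs within each current pool. Equality of labels depends only on $F$, and every other comparison made so far was between IDs that now share a pool. So all assignments of IDs with these relative orders produce the same run, and we have conditioned on the relative orders alone. These are independent of the sets of ID values that the pools hold.

The conditioning determines the next deletion and the pools that merge. Suppose $v$ survives the round and its pool goes from size $m$ to size $m'$. Then $v$ keeps its label with probability $q=m/m'$, the chance that the least ID of the new pool lies in the old one. Let
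$$Z=\frac{2^{\text{number of label changes of } v \text{ so far}}}{\text{size of the pool of } v},$$
frozen once $v$ is deleted. In conditional expectation, the round multiplies $Z$ by
$$q\,\bigl(q+2(1-q)\bigr)=1-(1-q)^2\le1 .$$
Initially $Z=1$, and at the end $Z\ge2^{K(v)}/n$. ∎

**Lemma 6.** *A node $v$ of initial degree $d$ sends and receives at most $(d+2\log_3 n)K(v)$ messages in total. The total latency of label propagation is at most $nK$.*

*Proof.* A flood involves only nodes whose label changes, and it uses each of their edges at most once. With Lemma 3, this gives the first bound. A flood takes no more steps than the number of nodes it relabels, which gives the second. ∎

One may also have nodes announce new labels over their non-healing edges, as in the accounting of [7]. Those edges are original edges, so a node then sends at most $(d+2\log_3 n)K$ messages and receives at most $(d+1)K$. The bounds below that are derived from $K$ then hold for each of these two counts.

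### 2.3 Proof of Theorem 1

Part (a) is Lemmas 1 and 3, and the first claim of (b) is Lemma 4. By Lemma 5 and Markov's inequality,
$$\Pr[K(v)\ge k]\le n\,2^{-k}.$$
Taking $k=(C+2)\log n$ and a union bound over $v$ gives $K\le(C+2)\log n$ with probability at least $1-n^{-C}$. Taking $k=2\ln n$ gives $K(v)\le2\ln n$ except with probability at most $n^{1-2\ln2}<n^{-0.38}$. Lemma 6 now yields the rest of (b) and (c). ∎

## 3 Lower Bound on Messages, and a Remedy

### 3.1 A Lower Bound for Random Labels

*Proof of Theorem 2.* Let $m=2^k$ and $L=m^4-m$. Attach to a node $v$ the $m-1$ paths $v,a_i,b_i$ and one path $v,y_0,y_1,\dots,y_L$. Then $v$ has degree $d=m$, and $n=m^4+m$.

First delete all the $a_i$. Each $b_i$ now has $v$ as its only neighbor, and the pool of $v$ has size $m$. From here on, every change of $v$'s label forces $v$ to send $m-1$ messages. Next delete $y_0,\dots,y_{L-1}$ in order. The pool of $v$ grows one node at a time, up to size $m^4$.

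Consider the $3k$ values $s=m,2m,4m,\dots,m^4/2$. As in Lemma 5, whatever has happened earlier, the label of $v$ changes with probability $1/3$ while its pool grows from $s$ to $3s/2$. Likewise it changes with probability $1/4$ while the pool grows from $3s/2$ to $2s$. So, with probability at least
$$12^{-3k}>m^{-12}>n^{-3},$$
the label changes at least $6k$ times, and $v$ sends at least $6k(m-1)$ messages. For large $k$ this exceeds
$$2(d+2\log n)\ln n=(8\ln2+o(1))\,km,$$
because $8\ln2<5.6$. ∎

### 3.2 Ranked Labels

Let a label be a pair (rank, ID), initially $(0,\mathrm{ID}(v))$ at node $v$. In step 3, choose a label $(r,i)$ of largest rank on $S$, breaking ties by ID. The new label is $(r+1,i)$ if a different label on $S$ also has rank $r$, and is $(r,i)$ otherwise.

*Proof of Theorem 3.* Distinct trees still have distinct labels. Steps 1 and 2 use labels only to test equality, so the same IDs and deletions produce the same networks. Lemmas 1–4 and 6 are unchanged.

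A tree of rank $r$ has a pool of size at least $2^r$, since rank $r+1$ is created only by merging two pools of rank $r$. Every change of a node's label raises its rank. Hence $K\le\log n$ in every run. By Lemma 6, the total propagation latency is at most $n\log n$, and a node of initial degree $d$ sends and receives at most
$$(d+2\log_3 n)\log n\ \le\ (2d+2\log n)\ln n\ \le\ 2(d+2\log n)\ln n$$
messages. ∎

The middle expression is the slightly smaller bound printed where [7] restates its theorem, so that version holds as well.

## 4 Conclusions and Future Work

The guarantees of DASH rest on two facts. The sum of $3^{\delta(u)/2}$ over an antichain never exceeds $n$, and the mean of $2^{K(v)}$ never exceeds $n$. The first gives the degree bound with a better constant, and the second gives the message and amortized latency bounds.

We leave two questions open. Is the constant in $2\log_3 n$ tight for DASH? Can the antichain argument be extended to SDASH, the low-stretch heuristic of [7], whose repairs are sometimes stars rather than binary trees?

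## References

[1] I. Boman, J. Saia, C. T. Abdallah and E. Schamiloglu. Responsive algorithms for defending reconfigurable networks. University of New Mexico report; brief announcement in *SSS*, 2006.

[2] R. G. Gallager, P. A. Humblet and P. M. Spira. A distributed algorithm for minimum-weight spanning trees. *ACM TOPLAS* 5(1):66–77, 1983.

[3] N. Glick. Breaking records and breaking boards. *American Mathematical Monthly* 85(1):2–26, 1978.

[4] T. Hayes, N. Rustagi, J. Saia and A. Trehan. The Forgiving Tree: a self-healing distributed data structure. *PODC*, 2008. arXiv:0802.3267.

[5] T. Hayes, J. Saia and A. Trehan. The Forgiving Graph: a distributed data structure for low stretch under adversarial attack. *PODC*, 2009. arXiv:0902.2501.

[6] L. Rabbe. CIO update: post-mortem on the Skype outage. Skype blog, December 2010.

[7] J. Saia and A. Trehan. Picking up the pieces: self-healing in reconfigurable networks. *IPDPS*, 2008. arXiv:0801.3710.

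[8] R. E. Tarjan and J. van Leeuwen. Worst-case analysis of set union algorithms. *Journal of the ACM* 31(2):245–281, 1984.

[9] A. Trehan. *Algorithms for Self-Healing Networks*. PhD thesis, University of New Mexico, 2010. arXiv:1305.4675.
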